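\documentclass{amsart}
\usepackage{amssymb,array}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Igusa-type functions of subgroups of reductive groups]{Functional equations for Igusa-type functions associated to subgroups of reductive groups}
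\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klopsch and Voll proved functional equations for rational functions which enumerate the non-degenerate flags in a finite symplectic, unitary or orthogonal space. We prove such an equation for every reductive subgroup $H$ of every reductive group $G$ over a finite field, with semistability in the role of non-degeneracy.

Among the subgroups $H=M\ltimes R_u(P)$, with $P$ parabolic and $M$ reductive in a Levi factor of $P$, we determine exactly those for which a functional equation holds. As an application we obtain the equation for flags of quadratic forms, in all characteristics. For arbitrary closed subgroups the equation fails, even if $G/H$ is quasi-affine.
\end{abstract}

\maketitle

\section{Introduction and discussion of results}

\subsection{General introduction}
Many generating functions of arithmetic origin reproduce themselves, up to a monomial factor, when their variables and the size $q$ of an underlying finite field are inverted. Igusa \cite{Igusa} found such a law for $p$-adic integrals over reductive groups and traced it to the longest element of the Weyl group. Denef and Meuser \cite{DM} derived one from Poincar\'e duality for smooth projective varieties, and Voll \cite{Voll} extended their method to zeta functions of groups and rings.

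Klopsch and Voll \cite{KV} discovered a law of the same shape for a family of varieties which are not projective: those of non-degenerate flags in a space with an alternating, hermitian or quadratic form. Their Theorem~A is proved case by case from product formulae, and its constants are given by a table. Their Theorem~B replaces the form by a flag of alternating or hermitian forms. They raised the question of flags of quadratic forms and proposed, as a first step, a conjectural Coxeter group formula for a single quadratic form. Brenti and Carnevale \cite{BC} proved that conjecture, and the statistic involved has since been studied in other Weyl groups; see \cite{BC2,Landesman}. Igusa functions of type~$B$ appear in recent work of Shen and Voll \cite{SV}. To our knowledge, the question on flags of quadratic forms has remained open.

In this paper we show that the functional equations do not depend on the presence of a form. A flag is non-degenerate precisely if it is semistable for the isometry group, and semistability makes sense for any subgroup $H$ of a reductive group $G$. Theorem~\ref{thmA} gives the functional equation for all reductive $H$. The subgroup need not be symmetric or spherical, neither group need be split, and the characteristic is arbitrary. Theorem~\ref{thmB} is a necessary and sufficient criterion in a class of non-reductive subgroups which includes those attached to flags of forms. Corollary~\ref{corC} answers the question of Klopsch and Voll.

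\subsection{Detailed statement of results}

\subsubsection{Theorem~\ref{thmA}}
Let $k=\F_q$. Algebraic groups are linear and smooth, and reductive groups are connected. Groups, subgroups and cocharacters are defined over $k$, whereas roots, root subgroups and modules are taken over $\bar k$. For a reductive group $G$ we write $r(G)$ for the dimension of a maximal split torus and $N(G)$ for the number of positive roots.

Let $A$ be a maximal split torus of $G$. As $G$ is quasi-split, the centraliser $T$ of $A$ is a maximal torus. Let $\Lambda$ be the group of $k$-rational characters of $T$, and put $E:=\Lambda\otimes\R$. A Borel subgroup containing $T$ determines a closed dominant chamber $E^+$, and we set $\Lambda^+:=\Lambda\cap E^+$. For $\lambda\in\Lambda^+$ let $v_\lambda$ be a highest weight vector of the irreducible module of highest weight $\lambda$, and let $P_\lambda$ be the parabolic subgroup stabilising its line. A \emph{flag of type $\lambda$} is a coset $x=gP_\lambda(k)$ with $g\in G(k)$. It determines the vector $\hat x:=gv_\lambda$ up to a scalar.

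\begin{definition}\label{def:nd}
Let $H$ be a closed subgroup of $G$. A flag $x$ is \emph{non-degenerate for $H$} if no cocharacter $\nu$ of $H$ satisfies $\lim_{s\to0}\nu(s)\hat x=0$.
\end{definition}

For reductive $H$ this is the Hilbert--Mumford criterion for semistability. Let $a_H^\lambda(q)$ be the number of non-degenerate flags of type $\lambda$, and set
\[
\alpha_H^\lambda(q^{-1}):=a_H^\lambda(q)/q^{\dim G/P_\lambda}.
\]
For the subgroups in our theorems, Proposition~\ref{prop:count} provides polynomials $\alpha_H^\lambda(t)\in\Z[t]$ whose values at $t=q^{-j}$ give these quotients over $\F_{q^j}$ for all $j\equiv1\pmod e$, where $e$ is a sufficiently divisible integer. We call these fields \emph{admissible}. The polynomials are unique, so we may treat $q$ as an indeterminate.

The same proposition shows that $E^+$ is the support of a rational simplicial fan $\Sigma$ such that $\alpha_H^\lambda$ takes a constant value $\alpha_H^\sigma$ on each relatively open cone $\sigma\in\Sigma$. Fix any such fan. Let $\bfF=(F_\sigma(\bfX))_{\sigma\in\Sigma}$ be rational functions with the \emph{inversion property}
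\begin{equation}\tag{IP}\label{IP}
F_\sigma(\bfX^{-1})=(-1)^{\dim\sigma}\sum_{\sigma'\le\sigma}F_{\sigma'}(\bfX)\qquad(\sigma\in\Sigma),
\end{equation}
where $\le$ is the face relation. For the fan of faces of an orthant this is the condition used in \cite{KV}. The \emph{Igusa-type function} of $H$ is
\[
\Ig_H(q^{-1},\bfX):=\sum_{\sigma\in\Sigma}\alpha_H^\sigma(q^{-1})F_\sigma(\bfX).
\]
One may take $F_\sigma=\prod_\rho X_\rho/(1-X_\rho)$, with one factor for each ray $\rho$ of $\sigma$. By Stanley's reciprocity theorem \cite[Section~4.6]{Stanley} one may also take $F_\sigma=\sum_{\lambda\in\sigma\cap\Lambda}\bfX^\lambda$. For semisimple $G$ the latter choice gives the series $\sum_{\lambda\in\Lambda^+}\alpha_H^\lambda(q^{-1})\bfX^\lambda$, which does not depend on $\Sigma$.

\begin{thmx}\label{thmA}
For every reductive subgroup $H$ of a reductive group $G$ over $\F_q$,
\[
\Ig_H(q,\bfX^{-1})=(-1)^{r(G)-r(H)}\,q^{N(G)-N(H)}\,\Ig_H(q^{-1},\bfX).
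\]
\end{thmx}

For $H=1$ all flags are non-degenerate, and we recover Igusa's equation. Theorem~A of \cite{KV} is the case where $G$ is a special linear group and $H$ is a symplectic, special unitary or special orthogonal group.

\subsubsection{Theorem~\ref{thmB}}
We call $H$ \emph{induced} if $H=MU$, where $P=LU$ is a parabolic subgroup of $G$ with Levi factor $L$ and unipotent radical $U$, and $M$ is a reductive subgroup of $L$. Its \emph{opposite} is $\tH:=MU^-$, where $LU^-$ is the opposite parabolic subgroup. We shall see that
\begin{equation}\label{eq:star}
\alpha_{\tH}^\lambda=\alpha_H^{\lambda^*},
\end{equation}
where $\lambda^*$ is the dominant Weyl conjugate of $-\lambda$. We choose $\Sigma$ to suit both $H$ and $\tH$.

\begin{thmx}\label{thmB}
Let $H=MU$ be an induced subgroup of $G$.
\begin{enumerate}
\item[(i)] If $G/H$ is quasi-affine, then
\begin{equation}\label{eq:FE}
\Ig_H(q,\bfX^{-1})=(-1)^aq^b\,\Ig_{\tH}(q^{-1},\bfX)
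\end{equation}
with $a=r(G)-r(M)$ and $b=N(G)-N(M)$.
\item[(ii)] There are integers $a,b$ such that \eqref{eq:FE} holds for all $\bfF$ with \eqref{IP} if and only if $H$ lies in an induced subgroup $H'$ such that $G/H'$ is quasi-affine and $H$ and $H'$ have the same non-degenerate flags over all admissible fields.
\end{enumerate}
\end{thmx}

Theorem~\ref{thmA} is the case $P=G$ of part~(i). Lemma~\ref{lem:qa} expresses quasi-affineness through linear inequalities.

In view of \eqref{eq:star}, one might hope for a functional equation for all closed subgroups with polynomial counts, or at least for those with $G/H$ quasi-affine. Both statements are false; see Sections~\ref{ex:ind} and~\ref{ex:qa} of the Appendix. We do not classify the non-induced subgroups which satisfy a functional equation.

\begin{remark}[Origins of the method]
The piecewise constancy of semistable loci in $\lambda$ belongs to the variation of GIT quotients \cite{DH}; for flag varieties see \cite{ST}. Semistable points can be counted recursively by Kirwan's stratification \cite{Kirwan}. We count them instead through the convexity of the set of destabilising cocharacters, an idea of Mumford \cite[Chapter~2]{MFK} which Orlik \cite{Orlik} applied to period domains. Lemma~\ref{lem:detect} is a version of this argument.

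Equation~\eqref{eq:FE} amounts to one identity for each cone of $\Sigma$. On an open cone for which a reductive $H$ acts freely on the semistable locus, the identity follows from Poincar\'e duality for the quotient. The difficulty lies with the walls and the boundary of $E^+$. We treat all cones at once by the duality operator on constructible functions \cite[Chapter~IX]{KS}. Our computation is modelled on the fact that the Fourier--Sato transform commutes with Verdier duality, but it uses no sheaf theory.
\end{remark}

\subsubsection{Corollary~\ref{corC}}
Let $V$ be an $n$-dimensional vector space over $k'$, where $k'=\F_{q^2}$ in the unitary case and $k'=\F_q$ otherwise. A \emph{flag of forms} $\bff$ consists of a filtration $0=R_0\subset R_1\subset\dots\subset R_h=V$ and a non-degenerate form on each $R_i/R_{i-1}$. The forms are all alternating, all hermitian or all quadratic. As in \cite{KV}, a quadratic form is non-degenerate if it is anisotropic on the radical of its polarisation. A flag of subspaces is \emph{non-degenerate} if, for each of its members $Y$ and each $i$, the image of $Y\cap R_i$ in $R_i/R_{i-1}$ is non-degenerate.

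For $J\subseteq[n-1]$ let $\alpha_\bff^J(q^{-1})$ be the number of non-degenerate flags with set of dimensions $J$, divided by $q^{d_J}$, where $d_J$ is the dimension over $k$ of the flag variety. Put $\Ig_\bff:=\sum_J\alpha_\bff^JF_J$, where the subsets $J$ label the faces of an orthant and $\bfF$ satisfies \eqref{IP}. Let $\widetilde\bff$ be a flag of forms with the same quotients in reverse order.

\begin{corx}\label{corC}
Suppose that $R_i/R_{i-1}$ has dimension $n_i$ and Witt index $m_i$. Then, in every characteristic,
\[
\Ig_\bff(q,\bfX^{-1})=(-1)^aq^b\,\Ig_{\widetilde\bff}(q^{-1},\bfX),
\]
where $a=n-1-\sum_im_i$ and $b$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}\hline
\textup{geometric type}&$b$\\\hline
\textup{symplectic}&$\binom n2-\sum_in_i^2/4$\\
\textup{unitary}&$2\binom n2-\sum_i\binom{n_i}2$\\
\textup{orthogonal}&$\binom n2-\sum_i\lfloor(n_i-1)^2/4\rfloor$\\\hline
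\end{tabular}
\end{center}
\end{corx}

The case $h=1$ is \cite[Theorem~A]{KV}, and the first two rows are \cite[Theorem~B]{KV}. The last row with $h>1$ is the case left open there.

\subsection{Organisation and notation}
Section~\ref{sec:fans} translates functional equations into a duality for functions on fans. In Section~\ref{sec:count} we derive two formulae for $\alpha_H^\lambda$. In Section~\ref{sec:qa} we show that the duality interchanges them, which proves Theorems~\ref{thmA} and~\ref{thmB}(i). Theorem~\ref{thmB}(ii) is proved in Section~\ref{sec:converse} and Corollary~\ref{corC} in Section~\ref{sec:forms}. The Appendix contains examples and counterexamples.

\medskip
\noindent
\begin{tabular}{l|l}
$[n]$&the set $\{1,\dots,n\}$\\
$\delta(\mathcal A)$&$1$ if the assertion $\mathcal A$ is true, $0$ otherwise\\
$\overline f$&the image of $f$ under $t\mapsto t^{-1}$\\
$W$, $W_L$&the relative Weyl groups of $G$ and $L$ with respect to $A$\\
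$\Phi(K)$&the set of roots of $T$ in a subgroup $K$ normalised by $T$\\
$\beta^\vee$&the coroot of $\beta$, regarded as a linear form on $E$\\
$P(\nu)$&the parabolic subgroup of all $g\in G$ for which\\
&\quad $\lim_{s\to0}\nu(s)g\nu(s)^{-1}$ exists\\
$\tau(1)$&the set of primitive generators of the rays of a cone $\tau$
\end{tabular}

\medskip
\noindent For the structure of reductive groups over $k$ we refer to \cite{Borel}.

\section{Rational functions from fans}\label{sec:fans}

In this section $E$ may be any finite-dimensional real vector space with a lattice. The cones of a fan are rational, polyhedral, pointed and relatively open. We call $f\colon E\to\Z[t,t^{-1}]$ \emph{conical} if it is constant on each cone of some fan and zero outside their union. Functions on $E^+$ are extended by zero. A conical function is determined by its values at lattice points. Any finitely many conical functions are constant on the cones of a common hyperplane arrangement.

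The \emph{dual} of $f$ is the conical function given on the cones of the fan by
\[
Df(\sigma):=\sum_{\sigma'\ge\sigma}(-1)^{\dim\sigma'}f(\sigma').
\]
A small open cube $Q$ around a point $\mu\in\sigma$ meets exactly the cones $\sigma'\ge\sigma$, and $Q\cap\sigma'$ has compactly supported Euler characteristic $\chi_c=(-1)^{\dim\sigma'}$. Hence
\begin{equation}\label{eq:euler}
Df(\mu)=\sum_c c\,\chi_c\bigl(Q\cap f^{-1}(c)\bigr).
\end{equation}
Thus $D$ is independent of the fan and linear.

\begin{lemma}\label{lem:IP}
Let $f,g$ be conical functions on a simplicial fan $\Sigma$. The equation
\[
\sum_\sigma\overline{f(\sigma)}F_\sigma(\bfX^{-1})=(-1)^at^{-b}\sum_\sigma g(\sigma)F_\sigma(\bfX)
\]
holds for all $\bfF$ with \eqref{IP} if and only if $Df=(-1)^at^b\,\overline g$.
\end{lemma}

\begin{proof}
By \eqref{IP} the left hand side is $\sum_\sigma\overline{Df(\sigma)}F_\sigma(\bfX)$. It remains to note that the functions $\prod_\rho X_\rho/(1-X_\rho)$ satisfy \eqref{IP} and are linearly independent.
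\end{proof}

\begin{lemma}\label{lem:half}
Let $\xi_1,\dots,\xi_m$ be rational linear forms which are all positive at some point of $E$. For every $\psi\colon\{0,1\}^m\to\Z[t,t^{-1}]$,
\[
D\,\psi\bigl(\delta(\xi_1>0),\dots,\delta(\xi_m>0)\bigr)
=(-1)^{\dim E}\,\psi\bigl(\delta(\xi_1\ge0),\dots,\delta(\xi_m\ge0)\bigr).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\psi$ is the product of the coordinates indexed by a set $S\subseteq[m]$. We then have to dualise the indicator function of the open convex set $O=\{\xi_i>0\text{ for all }i\in S\}$. As $O$ is non-empty, its closure is defined by the weak inequalities. If $\mu$ lies in this closure, then $Q\cap O$ is an open cell of dimension $\dim E$. Otherwise it is empty. Now apply \eqref{eq:euler}.
\end{proof}

Let $W$ be a finite reflection group preserving the lattice, with closed chamber $E^+$. For conical $f$ and $\lambda\in E^+$ put
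\[
\pi_*f(\lambda):=\sum_{\mu\in W\lambda}f(\mu).
\]

\begin{lemma}\label{lem:push}
The function $\pi_*f$ is conical, and $D\pi_*f=\pi_*Df$.
\end{lemma}

\begin{proof}
Choose a complete $W$-invariant fan which refines the reflection arrangement and on whose cones $f$ is constant. The closure of each cone lies in a closed chamber, so it meets each $W$-orbit at most once. For a cone $\sigma\subseteq E^+$ it follows that $\pi_*f$ has the value $\sum_{\sigma'\in W\sigma}f(\sigma')$ on $\sigma$, and that every cone has at most one face in $W\sigma$. Thus both $D\pi_*f(\sigma)$ and $\pi_*Df(\sigma)$ equal the sum of $(-1)^{\dim\tau}f(\tau)$ over all cones $\tau$ with a face in $W\sigma$.
\end{proof}

\section{Counting non-degenerate flags}\label{sec:count}

Let $H=MU$ be any induced subgroup. Choose a maximal split torus $A_M$ of $M$. After conjugating $A$ we may assume that $A_M\subseteq A\subseteq T\subseteq L$. Let $E_M$ be the real span of the cocharacters of $A_M$. It is a subspace of the dual of $E$, and $\dim E=r(G)$, $\dim E_M=r(M)$.

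For a flag $x$ and a cocharacter $\nu$, let $\wt(x,\nu)$ be the least exponent of $s$ in $\nu(s)\hat x$. So $x$ is non-degenerate for $H$ if and only if $\wt(x,\nu)\le0$ for all cocharacters $\nu$ of $H$. We have
\begin{equation}\label{eq:wt}
\wt(gx,g\nu g^{-1})=\wt(x,\nu)=\wt(px,\nu)\qquad(g\in G(k),\ p\in P(\nu)(k)),
\end{equation}
since $P(\nu)$ preserves the decreasing filtration by $\nu$-weights. For cocharacters of $A$, the number $\wt(x,\nu)$ is the minimum of $\langle\eta,\nu\rangle$ over the weights $\eta$ occurring in $\hat x$. This extends $\wt(x,\cdot)$ to a concave function on $E_M$.

For $\mu\in W\lambda$ let $x_\mu$ be the flag of type $\lambda$ for which $\hat x_\mu$ has weight $\mu$. If $B\supseteq T$ is any Borel subgroup, the Bruhat decomposition says that the flags of type $\lambda$ form the disjoint union of the orbits $B(k)x_\mu$, $\mu\in W\lambda$. The orbit of $x_\mu$ has $q^d$ elements, where $d$ counts the $\beta\in\Phi(B)$ with $\langle\mu,\beta^\vee\rangle<0$. Therefore
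\begin{equation}\label{eq:cell}
|B(k)x_\mu|/q^{\dim G/P_\lambda}=q^{-|\{\beta\in\Phi(B)\,\mid\,\langle\mu,\beta^\vee\rangle>0\}|}.
\end{equation}
If $\nu$ is a cocharacter of $A$ with $B\subseteq P(\nu)$, then \eqref{eq:wt} gives
\begin{equation}\label{eq:linear}
\wt(x,\nu)=\langle\mu,\nu\rangle\qquad\text{for }x\in B(k)x_\mu.
\end{equation}

We first pass from $H$ to $M$. Choose a cocharacter $\zeta$ of $A$ with centraliser $L$ and with $P=P(\zeta)$. Every flag can be written as $x=ulx_\mu$ with $u\in U(k)$ and $l\in L(k)$. We put $\gr x:=lx_\mu$. This is well defined, because $l\hat x_\mu$ is the component of $\hat x$ of least $\zeta$-weight. The map $\gr$ is $U(k)$-invariant and $L(k)$-equivariant.

\begin{lemma}\label{lem:gr}
A flag $x$ is non-degenerate for $H$ if and only if $\gr x$ is non-degenerate for $M$.
\end{lemma}

\begin{proof}
The condition is necessary, as $\gr x\in H(k)x$. Conversely, let $\gr x$ be non-degenerate for $M$. Every cocharacter of $H$ is $H(k)$-conjugate to a cocharacter $\nu$ of $A_M$, by the conjugacy of maximal split tori. As $\nu$ commutes with $\zeta$, passing to a $\zeta$-homogeneous component cannot lower the least $\nu$-weight. So for $u\in U(k)$ and $g\in M(k)$ we have $\wt(ugx,\nu)\le\wt(g\gr x,\nu)\le0$. The claim follows from \eqref{eq:wt}.
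\end{proof}

Fix a complete simplicial fan $\Theta$ in $E_M$ which is invariant under $-1$ and under the relative Weyl group of $M$, and on whose cones all roots of $G$ and of $M$ have constant sign. The barycentric subdivision of a suitable hyperplane arrangement will do. For $\tau\in\Theta$ put $P(\tau):=P(\nu)$, where $\nu$ is any cocharacter in $\tau$. Then $P(\tau)\subseteq P(\nu)$ for all cocharacters $\nu$ in the closure of $\tau$. Applying \eqref{eq:linear} with $B\subseteq P(\tau)$, we see that each function $\wt(x,\cdot)$ is linear on this closure.

Fix a Borel subgroup $B_M\supseteq A_M$ of $M$, and let $\Gamma$ be the group of $k$-points of its unipotent radical. The subgroup $\Gamma_\tau:=\Gamma\cap P(\tau)$ has index $q^{\ell(\tau)}$, where $\ell(\tau)$ is the number of roots of $B_M$ which are negative on $\tau$.

\begin{lemma}\label{lem:detect}
For every flag $y$ the sum
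\[
\chi(y):=\sum_{\tau\in\Theta}(-1)^{\dim\tau}\sum_{g\in\Gamma_\tau\backslash\Gamma}\delta\bigl(\wt(gy,\cdot)>0\text{ on }\tau(1)\bigr)
\]
equals $1$ if $y$ is non-degenerate for $M$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The summands are well defined by \eqref{eq:wt}. If $y$ is non-degenerate, only the zero cone contributes.

By \eqref{eq:wt} and the Bruhat decomposition of $M(k)$, the sum is unchanged if $\tau$ runs only through the $B_M$-dominant cones and $g$ runs through $(M\cap P(\tau))(k)\backslash M(k)$. Hence $\chi$ is constant on $M(k)$-orbits. For degenerate $y$ we may therefore assume that $\wt(y,\nu_0)>0$ for a $B_M$-dominant cocharacter $\nu_0\in E_M$. Then $\Gamma\subseteq P(\nu_0)$, so that $\wt(gy,\nu_0)>0$ for all $g\in\Gamma$.

For each non-empty subset $S\subseteq\Gamma$ choose $g_S\in S$, and let $K_S$ be the union of the cones $\tau$ with $Sg_S^{-1}\subseteq\Gamma_\tau$. Write the elements of $Sg_S^{-1}$ as products of root elements, in a fixed order. Then $K_S$ is defined by the inequalities $\gamma\ge0$ for those roots $\gamma$ of $B_M$ which occur. Thus $K_S$ is closed and convex, and it contains $\nu_0$. The sum of $(-1)^{|S|-1}$ over the non-empty subsets $S$ of a coset is $1$, whence
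\[
\chi(y)=\sum_{\varnothing\ne S\subseteq\Gamma}(-1)^{|S|-1}\sum_{\tau\subseteq K_S}(-1)^{\dim\tau}\delta\bigl(\wt(g_Sy,\cdot)>0\text{ on }\tau(1)\bigr).
\]

We claim that each inner sum vanishes. Put $w:=\wt(g_Sy,\cdot)$. The non-zero cones which contribute are the cones over the simplices of a simplicial complex $\Delta$, and the inner sum is $1$ minus the Euler characteristic of $\Delta$. The set $O:=K_S\cap\{w>0\}$ is convex and contains $\nu_0$. Express each of its points in terms of the generators of its cone, and shrink to $0$ the coefficients of those generators at which $w\le0$. This does not decrease $w$. It is a deformation retraction of $O$ onto the union of the non-zero contributing cones, which is homeomorphic to $\Delta\times\R$. Hence $\Delta$ is contractible, and the claim follows.
\end{proof}

For each $\tau\in\Theta$ choose a Borel subgroup $B_\tau$ of $L$ with $T\subseteq B_\tau\subseteq P(\tau)$. Then $B_\tau U$ is a Borel subgroup of $G$. For $\mu\in E$ put
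\[
c_\tau(\mu):=|\{\beta\in\Phi(B_\tau U)\mid\langle\mu,\beta^\vee\rangle>0\}|,
\]
and define conical functions on $E$ by
\[
f_\tau(\mu):=t^{c_\tau(\mu)}\delta\bigl(\mu>0\text{ on }\tau(1)\bigr),\qquad
g_\tau(\mu):=t^{c_\tau(\mu)}\delta\bigl(\mu\le0\text{ on }\tau(1)\bigr).
\]

\begin{proposition}\label{prop:count}
Suppose that $G$ and $M$ split over $\F_{q^e}$. There is a conical function $\alpha_H\colon E^+\to\Z[t]$, $\lambda\mapsto\alpha_H^\lambda$, which for $\lambda\in\Lambda^+$ and $t=q^{-j}$ gives the normalised number of non-degenerate flags over $\F_{q^j}$, for all $j\equiv1\pmod e$. It satisfies \eqref{eq:star} and
\begin{align}
\alpha_H&=\sum_{\tau\in\Theta}(-1)^{\dim\tau}\,t^{-\ell(\tau)}\,\pi_*f_\tau\label{eq:first}\\
&=(-1)^{r(M)}t^{-N(M)}\sum_{\tau\in\Theta}(-1)^{\dim\tau}\,t^{\ell(-\tau)}\,\pi_*g_\tau.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda^+$ and put $t=q^{-1}$. If $x\in(B_\tau U)(k)x_\mu$, then $\gr x\in B_\tau(k)x_\mu$, so $\wt(\gr x,\cdot)$ agrees with $\mu$ on $\tau(1)$. By \eqref{eq:cell}, $\pi_*f_\tau(\lambda)$ is therefore the normalised number of flags $x$ with $\wt(\gr x,\cdot)>0$ on $\tau(1)$. Likewise $\pi_*g_\tau(\lambda)$ counts those with $\wt(\gr x,\cdot)\le0$ on $\tau(1)$.

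Lemmas~\ref{lem:gr} and~\ref{lem:detect} give $a_H^\lambda(q)=\sum_x\chi(\gr x)$. As $\gr$ commutes with $\Gamma$, each of the $q^{\ell(\tau)}$ cosets of $\Gamma_\tau$ makes the same contribution to this sum. This yields \eqref{eq:first}.

Since $\Theta$ is simplicial, inclusion--exclusion on the sets of flags just described gives
\[
\pi_*f_\tau(\lambda)=\sum_{\tau'\le\tau}(-1)^{\dim\tau'}\pi_*g_{\tau'}(\lambda).
\]
Lemma~\ref{lem:half}, applied on $E_M$ to the negatives of the roots of $B_M$, gives
\[
\sum_{\tau\ge\tau'}(-1)^{\dim\tau}t^{-\ell(\tau)}=(-1)^{r(M)}t^{-N(M)+\ell(-\tau')}.
\]
These two identities turn \eqref{eq:first} into \eqref{eq:second}.

For $j\equiv1\pmod e$ the Frobenius map and its $j$th power act in the same way on the character groups of $T$ and of the centraliser of $A_M$ in $M$. So none of the data in the formulae change on passing to $\F_{q^j}$. The two right hand sides thus agree as Laurent polynomials, and they define $\alpha_H$. By \eqref{eq:cell} their values at $q^{-j}$ lie between $0$ and $|W|$, so no negative powers of $t$ occur.

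Finally, for $\tH$ we may use the Borel subgroup opposite to $B_M$, and attach to $-\tau$ the Borel subgroup of $L$ opposite to $B_\tau$. The substitution $(\tau,\mu)\mapsto(-\tau,-\mu)$ in \eqref{eq:first} then gives \eqref{eq:star}.
\end{proof}

\section{The quasi-affine case}\label{sec:qa}

A closed subgroup is called \emph{observable} if the quotient by it is quasi-affine. Over $\bar k$, the observable subgroups are exactly the stabilisers of vectors in finite-dimensional modules, and observability is transitive; see \cite[\S2]{Grosshans}. The next lemma is a form of Sukhanov's criterion (cf.\ \cite[\S7]{Grosshans}) for induced subgroups.

\begin{lemma}\label{lem:qa}
The variety $G/H$ is quasi-affine if and only if there is $z\in\Lambda$ with
\begin{equation}\label{eq:z}
z|_{E_M}=0\qquad\text{and}\qquad\langle z,\beta^\vee\rangle>0\quad\text{for all }\beta\in\Phi(U).
\end{equation}
\end{lemma}

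\begin{proof}
Let $H$ be the stabiliser of a vector $v$, and let $\beta\in\Phi(U)$. Each $T$-weight component of $v$ is fixed by $A_M$ and by $U$. So its weight vanishes on $E_M$ and is non-negative on $\beta^\vee$. If all these weights vanished on $\beta^\vee$, then $v$ would be fixed by a Borel subgroup of the group generated by the root subgroups of $\pm\beta$, hence by the whole of this group. That is impossible, as $H\subseteq P$. Thus the sum of the Galois conjugates of all weights occurring in $v$ satisfies \eqref{eq:z}.

Conversely, assume \eqref{eq:z}. Let $Z\subseteq A_M$ be the maximal split central torus of $M$. Its centraliser $L_0$ in $L$ contains $M$ and $T$. Summing the images of $z$ under the absolute Weyl group of $L_0$, we obtain a $k$-character $z_0$ of $L_0$ which is trivial on $Z$ and positive on $\beta^\vee$ for all $\beta\in\Phi(U)$. A $k$-character of $M$ which is trivial on $Z$ is trivial. Hence $M$ lies in the stabiliser $K$ of a vector of extremal weight $z_0$ in an irreducible $G$-module. Let $U_0$ be the unipotent radical of the parabolic subgroup stabilising the line of this vector. Then $U\subseteq U_0$ and $H\subseteq MU_0\subseteq K\subseteq G$. The quotient $MU_0/H\cong U_0/U$ is affine. So is $K/MU_0$, being the quotient of the affine group $K/U_0$ by a reductive subgroup. As $K$ is observable in $G$, so is $H$.
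\end{proof}

\begin{lemma}\label{lem:acyclic}
Suppose that \eqref{eq:z} holds, and let $\tau\in\Theta$. There is $\mu\in E$ which is positive on $\tau(1)$ and on $\beta^\vee$ for all $\beta\in\Phi(B_\tau U)$.
\end{lemma}

\begin{proof}
Let $z'\in W_Lz$ be dominant for $B_\tau$. As $W_L$ preserves $\Phi(U)$, we still have $\langle z',\beta^\vee\rangle>0$ for $\beta\in\Phi(U)$. The difference $z'-z$ is a non-negative combination of roots of $B_\tau$, and these are non-negative on $\tau(1)$. Thus $z'\ge0$ on $\tau(1)$.

The sum $\varrho$ of the roots of $B_\tau$ is non-negative on $\tau(1)$ and positive on $\beta^\vee$ for $\beta\in\Phi(B_\tau)$. As $\tau(1)$ is linearly independent, some $\eta\in E$ is positive on it. Then $\mu=z'+\varepsilon\varrho+\varepsilon^2\eta$ is as required for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thmA}} and~\textup{\ref{thmB}(i)}]
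Condition \eqref{eq:z} holds by Lemma~\ref{lem:qa}. For Theorem~\ref{thmA}, where $U=1$ and $\tH=H=M$, it holds with $z=0$. By Lemma~\ref{lem:IP} we must show that
\begin{equation}\label{eq:dual}
D\alpha_H=(-1)^{r(G)-r(M)}\,t^{N(G)-N(M)}\,\overline{\alpha_{\tH}}.
\end{equation}
Define the functions $\tilde c_{-\tau}$ and $\tilde g_{-\tau}$ for $\tH$ by means of the Borel subgroup opposite to $B_\tau U$. Then exactly $N(G)-\tilde c_{-\tau}(\mu)$ roots $\beta\in\Phi(B_\tau U)$ satisfy $\langle\mu,\beta^\vee\rangle\ge0$. By Lemma~\ref{lem:acyclic} we may apply Lemma~\ref{lem:half} to $f_\tau$, and we find
\begin{align*}
Df_\tau(\mu)&=(-1)^{r(G)}\,t^{N(G)-\tilde c_{-\tau}(\mu)}\,\delta\bigl(\mu\ge0\text{ on }\tau(1)\bigr)\\
&=(-1)^{r(G)}\,t^{N(G)}\,\overline{\tilde g_{-\tau}(\mu)}.
\end{align*}
Now apply $D$ to \eqref{eq:first}, use Lemma~\ref{lem:push} and replace $\tau$ by $-\tau$:
\[
D\alpha_H=(-1)^{r(G)}t^{N(G)}\sum_{\tau\in\Theta}(-1)^{\dim\tau}\,t^{-\ell(-\tau)}\,\overline{\pi_*\tilde g_\tau}.
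\]
By \eqref{eq:second} for $\tH$, the sum equals $(-1)^{r(M)}t^{-N(M)}\overline{\alpha_{\tH}}$. This proves \eqref{eq:dual}.
\end{proof}

\section{The general induced case}\label{sec:converse}

In this section we prove Theorem~\ref{thmB}(ii) by comparing $H$ with the subgroup $M$ of $L$. Fix a Borel subgroup $B_L\supseteq T$ of $L$, with closed chamber $E_L^+$ and longest element $w_L\in W_L$. Let $\varphi\colon E_L^+\to\Z[t]$ be the function $\alpha_M$ formed in the group $L$. For $\mu\in E$ put
\[
c^\pm(\mu):=|\{\beta\in\Phi(U)\mid\pm\langle\mu,\beta^\vee\rangle>0\}|.
\]
These numbers are $W_L$-invariant. Grouping the terms of \eqref{eq:first} by $W_L$-orbits, we obtain
\begin{equation}\label{eq:induce}
\alpha_H^\lambda=\sum_{\mu\in W\lambda\cap C}t^{c^+(\mu)}\varphi(\mu),\qquad
\alpha_{\tH}^\lambda=\sum_{\mu\in W\lambda\cap C}t^{c^-(\mu)}\varphi(\mu),
\end{equation}
where $C:=\{\mu\in E_L^+\mid\varphi(\mu)\ne0\}$. All terms take non-negative values over admissible fields. By \eqref{eq:star} and \eqref{eq:dual} for $M\subseteq L$,
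\begin{equation}\label{eq:levi}
-w_LC=C,\qquad D\varphi=(-1)^{r(L)-r(M)}t^{b_0}\overline\varphi,\qquad b_0:=N(L)-N(M).
\end{equation}
As $D\varphi$ takes values in $\Z[t]$, it follows that $\deg\varphi(\mu)\le b_0$ for all $\mu$.

We shall use Kempf's theorem \cite{Kempf}: over a perfect field, if the orbit of a rational vector under a reductive group has $0$ in its closure, then some rational cocharacter drives the vector to $0$.

\begin{lemma}\label{lem:convex}
The set $C\cap\Lambda$ is closed under addition.
\end{lemma}

\begin{proof}
We work with modules and flags of $L$. For $\mu\in C\cap\Lambda$ the set $O_\mu$ of all $g\in L(\bar k)$ with $0\notin\overline{Mgv_\mu}$ is open, since the null cone is closed. It is non-empty by Kempf's theorem. Given $\mu,\mu'\in C\cap\Lambda$, the dense open set $O_\mu\cap O_{\mu'}$ has a point $g$ over a large admissible field. By \eqref{eq:wt} and \eqref{eq:linear} the weight is additive in the type, so
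\[
\wt(gx_{\mu+\mu'},\nu)=\wt(gx_\mu,\nu)+\wt(gx_{\mu'},\nu)\le0
\]
for all cocharacters $\nu$ of $M$ over that field. Hence $\varphi(\mu+\mu')\ne0$.
\end{proof}

Put $\Psi:=\{\beta\in\Phi(U)\mid\beta^\vee\text{ vanishes on }C\}$ and $d:=|\Phi(U)\setminus\Psi|$.

\begin{lemma}\label{lem:mu}
Suppose that $D\alpha_H=(-1)^at^b\,\overline{\alpha_{\tH}}$ for some $a,b\in\Z$. Then there is $\mu_0\in C\cap\Lambda$ with $\langle\mu_0,\beta^\vee\rangle<0$ for all $\beta\in\Phi(U)\setminus\Psi$.
\end{lemma}

\begin{proof}
Choose a complete $W$-invariant fan on whose cones $\varphi$ and the signs of all coroots are constant. Let $m$ be the dimension of the linear span of $C$. By Lemma~\ref{lem:convex}, $C$ contains an $m$-dimensional cone of the fan. Let $\lambda\in\Lambda^+$ be conjugate to a point of this cone.

Each $\mu\in W\lambda\cap C$ lies in an $m$-dimensional cone contained in $C$, so that $c^+(\mu)+c^-(\mu)=d$. Both $\varphi$ and $\alpha_H$ vanish on all cones of larger dimension. So $D\varphi(\mu)=(-1)^m\varphi(\mu)$ and $D\alpha_H(\lambda)=(-1)^m\alpha_H^\lambda$. From \eqref{eq:induce} and \eqref{eq:levi} we get
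\[
D\alpha_H(\lambda)=\sum_{\mu\in W\lambda\cap C}t^{c^+(\mu)}D\varphi(\mu)=\pm t^{b_0+d}\,\overline{\alpha_{\tH}^\lambda}\ne0.
\]
Therefore $b=b_0+d$.

As $\alpha_H^0=1$, there are cones on which $\alpha_H$ has a non-zero constant term. On a maximal such cone $D\alpha_H$ has a non-zero constant term too. By the hypothesis, $t^{b_0+d}$ then occurs in $\alpha_{\tH}^{\lambda'}$ for a lattice point $\lambda'$ of this cone. On $C$ we have $c^-\le d$ and $\deg\varphi\le b_0$. So \eqref{eq:induce} forces $c^-(\mu_0)=d$ for some $\mu_0\in W\lambda'\cap C$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmB}(ii)}]
If $H'$ exists, then $\alpha_H=\alpha_{H'}$, and the functional equation follows from part~(i) and \eqref{eq:star}. Conversely, assume the functional equation. By Lemma~\ref{lem:IP} we may take $\mu_0$ as in Lemma~\ref{lem:mu}. We argue by induction on $\dim U$.

First suppose that $\Psi=\varnothing$. No cocharacter of $A_M$ is positive on all of $W_L\mu_0$. Otherwise \eqref{eq:linear} would make every flag of type $\mu_0$ in $L$ degenerate, over every admissible field. So $0$ lies in the convex hull of the restrictions of $W_L\mu_0$ to $E_M$. Hence some non-trivial combination of the elements of $W_L\mu_0$ with non-negative integer coefficients vanishes on $E_M$. Its negative satisfies \eqref{eq:z}, and we take $H'=H$.

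Now suppose that $\Psi\ne\varnothing$. The weight $\mu_0$ is dominant for $B_LU^-$. Let $\Pi$ be the set of simple roots of this Borel subgroup. All simple roots in the support of an element of $-\Psi$ have coroots vanishing at $\mu_0$. One of them, say $\beta$, lies outside $\Phi(L)$, and then $-\beta\in\Psi$.

By \eqref{eq:levi} the form $w_L\beta^\vee-\beta^\vee$ vanishes on $C$. It is a non-negative combination of the simple coroots of $L$, and it is $B_L$-dominant. Its part in any connected component of $\Pi\cap\Phi(L)$ adjacent to $\beta$ is non-zero. The inverse of an indecomposable Cartan matrix has positive entries, so all simple coroots of such a component occur. Since $C\subseteq E_L^+$, they all vanish on $C$.

Adjoin the Galois conjugates of $\beta$ to $\Pi\cap\Phi(L)$. This defines a Levi subgroup $L'\supset L$ and a parabolic subgroup $P'=L'U'\supset P$ with $\dim U'<\dim U$. Let $L_1$ be the product of those simple factors of $L'$ which do not lie in $L$. Each simple root of $L_1$ is a conjugate of $\beta$ or lies in a component of $\Pi\cap\Phi(L)$ adjacent to one. Galois conjugate coroots agree on $E$. Hence all coroots of $L_1$ vanish on $C$.

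The group $M_1:=ML_1$ is reductive, and the induced subgroup $H_1:=M_1U'$ contains $H$, because $U=(U\cap L_1)U'$. Let $\mu\in C\cap\Lambda$. Then $\mu$ is dominant for $L'=LL_1$, and $L_1$ acts trivially on the irreducible $L'$-module of highest weight $\mu$. Thus $L$ and $L'$ have the same flags of type $\mu$, and $M$ and $M_1$ have the same orbits in this module. By Kempf's theorem, $\varphi(\mu)$ is unchanged when $(L,M)$ is replaced by $(L',M_1)$. The number $c^+(\mu)$ is unchanged as well.

So each term in the formula \eqref{eq:induce} for $\alpha_H^\lambda$ also occurs in the formula for $\alpha_{H_1}^\lambda$. Over any admissible field, $H_1$ therefore has at least as many non-degenerate flags of each type as $H$. Since $H\subseteq H_1$, the two groups have the same non-degenerate flags. By \eqref{eq:star}, $H_1$ satisfies the functional equation, and the induction hypothesis applies to it.
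\end{proof}

\section{The symplectic, unitary and orthogonal case}\label{sec:forms}

We now deduce Corollary~\ref{corC}. Let $G=\SL(V)$, regarded as a group over $k$ by restriction of scalars. The monoid $\Lambda^+$ is freely generated by the fundamental weights $\omega_1,\dots,\omega_{n-1}$, taken in the unitary case together with their conjugates. If $\lambda=\sum_{j\in J}l_j\omega_j$ with all $l_j>0$, a flag $x$ of type $\lambda$ is a chain $(Y_j)_{j\in J}$ of subspaces with $\dim Y_j=j$.

A cocharacter $\nu$ gives a grading $V=\bigoplus_dV_d$. For a subspace $Y$ choose a basis $(y_i)$ adapted to the filtration by the spaces $Y\cap V_{\ge d}$. Let $d_i$ be maximal with $y_i\in V_{\ge d_i}$, and put $\wt(Y,\nu):=\sum_id_i$. By \eqref{eq:linear},
\begin{equation}\label{eq:plucker}
\wt(x,\nu)=[k':k]\sum_{j\in J}l_j\wt(Y_j,\nu).
\end{equation}

\begin{lemma}\label{lem:forms}
Let $V$ carry a non-degenerate alternating, hermitian or quadratic form. Let $M$ be the identity component of its group of isometries of determinant~$1$, and let $Y$ be a subspace.
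\begin{enumerate}
\item[(i)] If $Y$ is non-degenerate, then $\wt(Y,\nu)\le0$ for all cocharacters $\nu$ of $M$.
\item[(ii)] If $Y$ is degenerate, then $M$ has a cocharacter $\nu$ with $\wt(Y,\nu)=1$ and with $\wt(Y',\nu)\ge0$ whenever $Y'\subseteq Y$ or $Y'\supseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(\cdot,\cdot)$ for the sesquilinear form, or for the polarisation of the quadratic form $f$.

(i) By invariance under $\nu$, the condition $(y_i,y_j)\ne0$ implies $d_i+d_j\le0$, and $f(y_i)\ne0$ implies $2d_i\le0$. Non-degeneracy of $Y$ means that its Gram determinant is non-zero. For a quadratic space of odd dimension one uses instead the half-discriminant, which is the generic Gram determinant divided by $2$; see \cite[Chapter~IV, \S3]{Knus}. Each monomial of either polynomial involves every index exactly twice, with $f(y_i)$ counting twice for $i$. Some monomial is non-zero, and so $2\sum_id_i\le0$.

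(ii) There is a non-zero $v\in Y\cap Y^\perp$, with $f(v)=0$ in the quadratic case. As $V$ is non-degenerate, $v$ belongs to a hyperbolic pair $(v,v')$. Let $\nu$ have weight $1$ on $v$, weight $-1$ on $v'$ and weight $0$ on $\langle v,v'\rangle^\perp$. Then
\[
\wt(Y',\nu)=\delta(v\in Y')-\delta(Y'\not\subseteq v^\perp)
\]
for every subspace $Y'$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{corC}}]
Let $P=LU$ be the stabiliser of the filtration $(R_i)$, where $L$ preserves a splitting $V\cong\bigoplus_iR_i/R_{i-1}$. Let $M\subseteq L$ be the product of the groups which Lemma~\ref{lem:forms} attaches to the summands, and put $H=MU$.

The map $\gr$ replaces each member $Y_j$ of a flag by the direct sum of the images of the spaces $Y_j\cap R_i$ in $R_i/R_{i-1}$. Weights of cocharacters of $M$ are additive over this sum. By Lemmas~\ref{lem:gr} and~\ref{lem:forms} and by \eqref{eq:plucker}, a flag is non-degenerate for $H$ exactly when it is non-degenerate for $\bff$, whatever the positive integers $l_j$ are. We may thus take for $\Sigma$ the fan of faces of $E^+$. Then $\Ig_H=\Ig_\bff$ and $\Ig_{\tH}=\Ig_{\widetilde\bff}$.

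The sum of the roots of $U$ satisfies \eqref{eq:z}, because $M$ has determinant $1$ on each summand. So Theorem~\ref{thmB}(i) applies. We have $r(G)=n-1$, $r(M)=\sum_im_i$ and $N(G)=[k':k]\binom n2$. The $i$th factor of $M$ has $n_i^2/4$, $\binom{n_i}2$ or $\lfloor(n_i-1)^2/4\rfloor$ positive roots in the symplectic, unitary or orthogonal case, respectively.
\end{proof}

\appendix

\section{Explicit examples}

Throughout we write $t=q^{-1}$.

\subsection{A flag of quadratic forms}
Let $n=3$, $n_1=1$ and $n_2=2$. Put $\varepsilon=1$ if the plane $V/R_1$ is hyperbolic and $\varepsilon=-1$ otherwise. This plane has $q-\varepsilon$ non-degenerate lines, and so
\[
\alpha_\bff^{\{1\}}=1-\varepsilon t+t^2,\quad
\alpha_\bff^{\{2\}}=1+t-\varepsilon t^2,\quad
\alpha_\bff^{\{1,2\}}=(1-\varepsilon t)(1+t+t^2).
\]
For $F_J=\prod_{j\in J}X_j/(1-X_j)$ we obtain
\[
\Ig_\bff(t,\bfX)=\frac{1+(t^2-\varepsilon t)X_1+(t-\varepsilon t^2)X_2-\varepsilon t^3X_1X_2}{(1-X_1)(1-X_2)}.
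\]
Inverting $t$, $X_1$ and $X_2$ interchanges $X_1$ with $X_2$ and produces the factor $-\varepsilon q^3$, in agreement with Corollary~\ref{corC}.

\subsection{A torus}
Let $H$ be the diagonal torus of $\SL_3$. Over $\bar k$ it has infinitely many orbits on complete flags. For $\lambda=l_1\omega_1+l_2\omega_2$ the polynomials are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}\hline
type&$\alpha_H^\lambda$\\\hline
$l_1=l_2=0$&$1$\\
exactly one $l_i$ is zero&$(1-t)^2$\\
$l_1=l_2>0$&$(1-t)(1+3t-t^2)$\\
$l_1\ne l_2$, both positive&$(1-t)^2(1+t)$\\\hline
\end{tabular}
\end{center}
Here $\Sigma$ has to subdivide $E^+$ along the ray $l_1=l_2$. One checks directly that $D\alpha_H=t^3\,\overline{\alpha_H}$ on all six cones.

\subsection{An induced subgroup without functional equation}\label{ex:ind}
Let $G=\SL_2\times\SL_2$, let $P$ be the upper triangular Borel subgroup, and let $M$ be the diagonally embedded diagonal torus of $\SL_2$. By Lemma~\ref{lem:gr}, non-degenerate flags of type $(l_1,l_2)\ne0$ exist only if $l_1=l_2$, and then there are $2q$ of them. Thus $D\alpha_H(0)=1-2t$. A functional equation would force this to be of the form $\pm t^b$.

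\subsection{An observable subgroup without functional equation}\label{ex:qa}
Let $G=\SL_2\times\SL_2\times\mathbb G_m$ act on $\End(k^2)\oplus k^2$ by
\[
(g_1,g_2,s)(Z,v)=(g_1Zg_2^{-1},s^{-1}g_1v).
\]
The stabiliser of $(\mathrm{id},e_1)$ is $H=\{(g,g,s)\mid ge_1=se_1\}$, so $G/H$ is quasi-affine. Flags of type $(l_1,l_2,c)$ with $l_1,l_2>0$ are pairs $(y_1,y_2)$ of points of $\mathbb P^1(k)=k\cup\{\infty\}$, where $\infty=\langle e_1\rangle$.

The maximal tori of $H$ are the stabilisers of the points $u\in k$. Put $\varepsilon_i(u)=1$ if $y_i=u$ and $\varepsilon_i(u)=-1$ otherwise. The two primitive cocharacters of each of these tori show that $(y_1,y_2)$ is non-degenerate if and only if
\[
l_1\varepsilon_1(u)+l_2\varepsilon_2(u)\le c\le-l_1\varepsilon_1(\infty)-l_2\varepsilon_2(\infty)\qquad\text{for all }u\in k.
\]
Near $\lambda=(1,1,1)$ this selects the pairs of distinct points of $k$. Hence $\alpha_H^\lambda=1-t$ and $D\alpha_H(\lambda)=t-1$. No flag of type $\lambda^*=(1,1,-1)$ is non-degenerate. So the relation $D\alpha_H(\lambda)=\pm t^b\,\overline{\alpha_H^{\lambda^*}}$ fails for every $b$.

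The untwisted relation $D\alpha_H=\pm t^b\,\overline{\alpha_H}$ fails as well. At $(1,1,1)$ it would require $b=1$. Near $(1,1,-2)$ only $(\infty,\infty)$ can be non-degenerate, so $\alpha_H$ equals $t^2$ on the plane $c=-l_1-l_2$ and vanishes off it. This would require $b=4$.

\end{document}
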